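# The Mutual Information Rate sets the exact data requirement for inferring weakly coupled networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how long a low-resolution, noisy time-series must be to reveal every link of a large network of weakly coupled noisy maps. Suppose that the network has $M$ nodes and mean degree at most $k$, and that each link, taken on its own, carries a Mutual Information Rate (MIR) of at least $R$. The critical length is

$$n_*=\frac{\big(\sqrt{\ln (kM)}+\sqrt{2\ln M}\big)^2}{R}.$$

With $(1+\varepsilon)n_*$ samples, thresholding a pairwise estimate of the MIR recovers the network exactly, with high probability and without a model of the dynamics. With $(1-\varepsilon)n_*$ samples, there are networks on which every method fails, even one that knows the dynamics. The result covers sparse and dense networks and nodes with different time-scales. The admissible total coupling per node does not shrink with size or degree.

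**Inferring a network from the MIR has been supported by simulations of small systems. These leave open whether the approach survives in large networks, and whether a better method could work with less data. We answer both questions for weakly coupled noisy maps. The approach works at every size, and in the worst case no method needs less data, not even by a constant factor.**

## I. Introduction

Bianco-Martinez, Rubido, Antonopoulos and Baptista [1], building on Refs. [2,3], inferred the links of a network by thresholding a normalized MIR. For networks of up to 16 nodes they found numerically a band of thresholds giving the exact topology, even with noise and with different time-scales. Later work added applications and statistical tests [4], but no guarantee of recovery.

Several related results are known. Correlation thresholding succeeds for weakly coupled linear systems given unlimited data [5]. An approximate sampling window has been derived for a pairwise estimator based on Mutual Information (MI) [6]. Ergodic basis pursuit reconstructs coupled maps from order $k^2\ln M$ real-valued samples, assuming mixing and a library containing the dynamics [7]. Plug-in directed information has finite-sample bounds when the observed processes are Markov [8]. For linear diffusions, voter models and Hawkes processes, upper and lower bounds on the data length agree at best up to constant factors [9–11]. To our knowledge, no earlier result gives the exact constant for nonlinear dynamics seen through a finite partition, where the observations are not Markov.

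Here we find that constant and prove that the pairwise MIR attains it. The form of $n_*$ comes from a simpler problem. Selecting $s$ nonzero means among $d$ independent unit Gaussians requires the amplitude $\sqrt{2\ln s}+\sqrt{2\ln(d-s)}$ [12]. Our task is to show that the dependent, partly hidden time-series of a network obey the same law, with squared amplitude $2nR$. We use Dobrushin's comparison method and Föllmer's covariance estimate [13,14], and the forgetting property of conditioned hidden Markov chains [15]. The versions we need are proved below.

Section II defines the MIR and its estimate, and Sec. III the models. Section IV calculates the MIR and controls the fluctuations of the estimate. Section V proves the threshold and applies it to logistic and circle maps. Section VI concludes.

## II. Background

### A. Mutual Information

Node $i$ is observed as a sequence of symbols $Y^i_t\in\{1,\dots,N\}$. For a law $Q$ of a pair of words, with marginals $Q_1$ and $Q_2$, put

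$$I(Q)=\sum Q\ln\frac{Q}{Q_1\otimes Q_2},\qquad \Delta(Q)=Q-Q_1\otimes Q_2 .$$

### B. Mutual Information Rate

Let $P_{ij}$ be the stationary law of the pair of words $B=(Y^i_1\dots Y^i_L,\;Y^j_1\dots Y^j_L)$. At the given resolution,

$$\mathrm{MIR}_{ij}=\lim_{L\to\infty}I(P_{ij})/L .$$

The limit exists because it is a combination of three entropy rates.

To estimate it, fix $L$ and $g=\lceil\sqrt L\rceil$. Cut a record of length $n$ into $m=\lfloor n/(L+g)\rfloor$ segments and discard the first $g$ symbols of each. Let $\hat P_{ij}$ be the empirical law of the remaining word pairs $B_1,\dots,B_m$, and set

$$\widehat{\mathrm{MIR}}_{ij}=I(\hat P_{ij})/L. \tag{1}$$

This truncates the definition directly. Unlike the estimate of Ref. [1], it needs neither a correlation decay time nor an approximately Markov partition.

## III. Models for the networks

### A. Coupled noisy maps

Our main example is the model of Ref. [1] with dynamical noise and heterogeneous maps $f_i:[0,1)\to[0,1]$:

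$$X^i_{t+1}=(1-\alpha)f_i(X^i_t)+\frac{\alpha}{k_i}\sum_jA_{ij}f_j(X^j_t)+\gamma\xi^i_t \pmod 1. \tag{2}$$

Here $A$ is the adjacency matrix, $k_i$ the degree, $\gamma>0$, and the $\xi^i_t$ are independent standard Gaussians. The symbol $Y^i_t$ tells which of $N$ equal cells contains $X^i_t$, possibly after a Gaussian measurement error has been added modulo 1.

### B. General networks

Each node takes values in a standard probability space $(\mathcal X,\nu)$. Given the present state $X_t$, the nodes move independently, node $i$ with density

$$p_i(x'\mid X^i_t,U^i_t),\qquad U^i_t=\sum_{j\ne i}h_{ij}(X^i_t,X^j_t).$$

We observe $Y^i_t=q_i(X^i_t)$. For some $\delta\in(0,1/2]$ and all arguments, we assume

$$\delta\le p_i\le\delta^{-1},\qquad |\partial_up_i|,\ |\partial_u^2p_i|\le\delta^{-1},\qquad \nu(q_i=y)\ge\delta. \tag{3}$$

Model (2) satisfies (3) for any measurable maps, once the measurement error is included in the state. The stationary law is unique. The record may start from it or from any fixed state.

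Write

$$W_{ij}=\sup|h_{ij}|,\qquad W_{ii}=0,\qquad w_{ij}=W_{ij}+W_{ji},\qquad w_*=\max W_{ij},$$

and let $\alpha$ bound the row sums of $W$. The pair $\{i,j\}$ is a *link* if $w_{ij}>0$. Its *link rate* $r_{ij}$ is the MIR of the system formed by nodes $i$ and $j$ alone.

We always take $\alpha\le\delta^2/2$ and put $\theta=1-\delta/2$. Constants $C$ and $O(\cdot)$ depend only on $\delta$, while $C_L$ and $O_L(\cdot)$ may also depend on $L$. None depends on $M$, $n$ or the topology.

The symbol $E^0$ refers to stationary uncoupled nodes. Their one-node laws are $\pi_i$, and their law for $B$ is $P^0$, whose entries are at least $\delta^{4L}$. We write $\|\cdot\|$ for the $L^2$ norm under the uncoupled dynamics, and $\|v\|_*^2=\sum v^2/P^0$ for signed measures on word pairs.

## IV. Methods

### A. Decay of correlations

**Lemma 1.** *Nodes with any past-dependent inputs bounded by $\alpha$ can be coupled to independent uncoupled copies, so that a node differs from its copy at time $t$ with probability at most $(1-\delta)^t+\alpha/\delta^2$. The first term is absent if they start together or in the remote past.*

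*Proof.* Couple each step maximally, independently across nodes. Equal states separate with probability at most $\alpha/\delta$. Unequal states merge with probability at least $\delta$. ∎

In the last two cases, the path of a pair over $T$ steps is therefore within $CT\alpha$ of the uncoupled path in total variation.

**Lemma 2.** *Let $0\le F\le1$ depend on the nodes of a set $\mathcal S$ at times $1,\dots,L$. Let $F_t=E[F\mid X_s,\,s\le t]$, and let $o_{t,l}(F)$ be the largest change of $F_t$ when only $X^l_t$ changes. With $D=(1-\delta)\mathbb 1+W/\delta$,*

$$o_{t,l}(F)\le\sum_{i\in\mathcal S}\ \sum_{s=\max(1,t)}^L(D^{s-t})_{il}. \tag{4}$$

*In particular, for $t\le0$, $F_t$ varies by at most $C|\mathcal S|\theta^{|t|}$.*

*Proof.* Changing $X^l_t$ changes the transition law of node $i$ by at most $D_{il}$ in total variation. Replacing these laws one at a time gives

$$o_{t,l}\le 1_{\{l\in\mathcal S,\ t\ge1\}}+\sum_io_{t+1,i}D_{il}.$$

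Backward induction gives (4). The last claim follows because the row sums of $D$ are at most $\theta$. ∎

### B. The signature of a link

Put $\bar h_{ij}(x)=\int h_{ij}(x,y)\,\pi_j(dy)$ and $h^\circ_{ij}=h_{ij}-\bar h_{ij}$. A coupling is *centred* if $\bar h_{ij}=0$. Define

$$\ell^i_t=\partial_u\ln p_i(X^i_t\mid X^i_{t-1},0),\qquad 
\sigma_t=\ell^i_t\,h^\circ_{ij}(X^i_{t-1},X^j_{t-1})+\ell^j_t\,h^\circ_{ji}(X^j_{t-1},X^i_{t-1}).$$

Under $E^0$, the $\sigma_t$ are martingale differences bounded by $Cw_{ij}$. They also have zero mean given the whole path of either node. With $Z_t=(X^i_t,X^j_t)$, set

$$S=\sum_{t\le L}E^0[\sigma_t\mid B],\qquad S^+=E^0\Big[\sum_{t=1}^L\sigma_t\ \Big|\ Z_0,B,Z_L\Big].$$

The function $S$ is the observable signature of the link. The function $S^+$ is its counterpart when the hidden endpoints are revealed.

**Lemma 3.** *(i) The series for $S$ converges, and $\|S\|\le Cw_{ij}\sqrt L$.*

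*(ii) Uncoupled nodes started from any state can be coupled to stationary ones so that $\|S^+-S\|\le Cw_{ij}$ for all pairs. Here $S^+$ is evaluated on the former and $S$ on the latter.*

*Proof.* The transition and stationary densities of $Z_t$ lie in $[\delta^2,\delta^{-2}]$, so its time reversal has transition density at least $\delta^6$. Hence $V(z)=\sum_{t\le0}E^0[\sigma_t\mid Z_0=z]$ converges geometrically, and $|V|\le Cw_{ij}$. By the Markov property,

$$S=E^0\Big[V(Z_0)+\sum_{t=1}^L\sigma_t\ \Big|\ B\Big]. \tag{5}$$

Orthogonality of the $\sigma_t$ gives (i).

Given $B$ and $Z_L$, the process $Z_t$ is an inhomogeneous Markov chain. Each of its transitions is the original density multiplied by a measure independent of the starting point, and then normalized. It therefore dominates $\delta^4$ times a probability measure independent of the starting point. Two copies with different $Z_0$ can thus be merged in a geometric time, so changing $Z_0$ changes $S^+$ by at most $Cw_{ij}$. The same argument run backwards applies to $Z_L$. By (5), $|S^+-S|\le Cw_{ij}$ on every path.

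Next, two paths that agree from time $T$ onwards give values of $S^+$ within $C(1+T)w_{ij}$. Indeed, the first $T$ terms contribute at most $CTw_{ij}$. The others give an average over $Z_T$ of the analogue of $S^+$ on $[T,L]$, which varies with $Z_T$ by at most $Cw_{ij}$.

Finally, couple each node to a stationary copy. The merging time of a pair has a geometric tail, which gives (ii). ∎

**Lemma 4.** *For every pair, linked or not,*

$$\Delta(P_{ij})=P^0S+O_L\big(\alpha w_*+w_{ij}\sqrt\alpha\big). \tag{6}$$

*Proof.* An entry of $\Delta(P_{ij})$ is $\mathrm{Cov}(\phi,\psi)$, where $\phi$ and $\psi$ are indicators of a word of $i$ and a word of $j$. Let a superscript "$-$" denote the network with $h_{ij}$ and $h_{ji}$ deleted.

*Indirect paths.* In that network, reveal the variables $X^l_t$ one at a time. Nodes move independently given the past, so the martingale increments of $\phi$ and $\psi$ are bounded by $o_{t,l}(\phi)$ and $o_{t,l}(\psi)$. Thus

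$$|\mathrm{Cov}^-(\phi,\psi)|\le\sum_{t,l}o_{t,l}(\phi)\,o_{t,l}(\psi).$$

For its matrix $W$, the entry $(W^a(W^b)^{\mathsf T})_{ij}$ vanishes if $a+b\le1$. Otherwise it is at most

$$w_*\alpha^{a+b-1}\le C\alpha w_*(\delta^2/2)^{a+b}.$$

Expanding the powers of $D$ gives $(D^a(D^b)^{\mathsf T})_{ij}\le C\alpha w_*\theta^{a+b}$. By (4), $|\mathrm{Cov}^-(\phi,\psi)|\le C_L\alpha w_*$.

*The direct link.* Let $E^{(t)}$ describe the process that follows the full network up to time $t-1$ and the deleted one afterwards. The ratio of their transition densities at step $t$ is

$$\lambda_t=1+\tilde\sigma_t+O(\alpha w_{ij}),$$

where $\tilde\sigma_t$ is $\sigma_t$ with $h$ in place of $h^\circ$. For $F\in\{\phi,\psi,\phi\psi\}$, telescoping gives

$$EF-E^-F=\sum_{t\le L}E^{(t)}[(\lambda_t-1)F].$$

Both $\lambda_t-1$ and $\tilde\sigma_t$ have zero conditional mean under the respective dynamics. By Lemma 2, the $t$-th term and $E^0[\tilde\sigma_tF]$ are therefore both $O_L(w_{ij}\theta^{|t|})$. By Lemma 1, they differ by $O_L(w_{ij}\alpha(1+|t|))$. Bounding the smaller of these two estimates by their geometric mean and summing,

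$$EF-E^-F=\sum_{t\le L}E^0[\tilde\sigma_tF]+O_L(w_{ij}\sqrt\alpha).$$

The means of $\phi$ and $\psi$ are within $O_L(\alpha)$ of their uncoupled values, so

$$\mathrm{Cov}-\mathrm{Cov}^-=\sum_{t\le L}E^0\big[\tilde\sigma_t(\phi-E^0\phi)(\psi-E^0\psi)\big]+O_L(w_{ij}\sqrt\alpha).$$

The difference $\tilde\sigma_t-\sigma_t$ is a sum of one-node functions and drops out. Since $\sigma_t$ is orthogonal to one-node functions, the sum equals $E^0[S\phi\psi]$. ∎

The indirect term in (6) is $\alpha w_*$ rather than $\alpha^2$. This is what makes our coupling condition independent of the degree.

### C. Fluctuations of the estimate

**Lemma 5.** *Let $\phi$ be a function of $B$ with $\|\phi\|\le1$ and stationary mean $E\phi$. Put $v=1+C\theta^g+C_L\sqrt\alpha$. From any initial state, and for $|\lambda|\le1$,*

$$\ln E\exp\Big(\lambda\sum_{b=1}^m(\phi(B_b)-E\phi)\Big)\le\tfrac12(v+C_L|\lambda|)\,m\lambda^2+C_L .$$

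*Proof.* Note that $|\phi|\le C_L$. For uncoupled nodes, the density of $Z_1$ given $Z_0$ is at most $\delta^{-4}$ times the stationary density. The conditional means of $\phi(B)$ and $\phi(B)^2$ given $Z_0$ are thus bounded by $C$. Given instead the state $T$ steps earlier, they are within $C\theta^T$ of their stationary values.

Put $G_b(x)=E[\phi(B_b)\mid X_0=x]-E\phi$. Lemma 1 now gives $|G_b|\le C\theta^{bg}+C_L\alpha$, and Lemma 2 gives $|G_b|\le C_L\theta^b$. Hence $\Gamma=\sum_{b\ge1}G_b$ satisfies $|\Gamma|\le C\theta^g+C_L\sqrt\alpha$. In the same way,

$$E[\phi(B_1)^2\mid X_0=x]\le1+C\theta^g+C_L\alpha .$$

The variables

$$\phi(B_b)-E\phi+\Gamma(X_{b(L+g)})-\Gamma(X_{(b-1)(L+g)})$$

are therefore martingale differences, bounded by $C_L$ and with conditional variance at most $v$. Expand their conditional exponential moments to second order and multiply. The terms in $\Gamma$ telescope. ∎

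**Lemma 6.** *Fix a small $\eta>0$ and a large enough $L$. There are $s_0$ and $C'$, depending on $\delta,\eta,L$, such that for small $\alpha$ and $0\le s\le s_0$,*

$$\Big|\sqrt{2I(\hat P_{ij})}-\|\Delta(P_{ij})\|_*\Big|\le\eta\|\Delta(P_{ij})\|_*+(1+\eta)s$$

*with probability at least $1-C'e^{-(1-\eta)ms^2/2}$.*

*Proof.* The norm $\|\hat P_{ij}-P_{ij}\|_*$ is the supremum of $\sum\phi\,(\hat P_{ij}-P_{ij})$ over $\|\phi\|\le1$. Apply Lemma 5 with $\lambda=s$ to an $\eta/8$-net of this finite-dimensional ball. For large $L$ and small $\alpha$ and $s_0$, the norm is at most $s$ with the stated probability.

Both laws then lie within $s'=s_0+C_L\alpha$ of $P^0$. In that neighbourhood, Taylor expansion gives

$$\sqrt{2I(Q)}=(1+O_L(s'))\,\|\Delta(Q)\|_* .$$

On measures of zero mass, the derivative of $\Delta$ at $P^0$ is $u\mapsto u-u_1\otimes P^0_2-P^0_1\otimes u_2$. This is an orthogonal projection for $\|\cdot\|_*$. Hence $\Delta$ has Lipschitz constant $1+O_L(s')$ on the laws in the neighbourhood, and the claim follows. ∎

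### D. Calculation of MIR

**Theorem 1.** *For every $\eta>0$ and every large enough $L$, all pairs in all networks with small enough $\alpha$ satisfy*

$$\Big|\sqrt{\mathrm{MIR}_{ij}}-\frac{\|S\|}{\sqrt{2L}}\Big|\le\eta\alpha,\qquad 
\Big|\sqrt{r_{ij}}-\frac{\|S\|}{\sqrt{2L}}\Big|\le\eta w_{ij}. \tag{7}$$

*The conditions on $L$ and $\alpha$ do not depend on the network.*

*Proof.* The second estimate is the first one applied to the two-node system, which has the same $S$. We prove the first.

*Lower bound.* Assume $S\ne0$ and put $\phi=S/\|S\|$. By Lemma 4,

$$a:=\sum\phi\,\Delta(P_{ij})=\|S\|+O_L(\alpha^{3/2}).$$

The product of the laws of $Y^i$ and $Y^j$ is realized by taking $i$ and $j$ from two independent copies of the network. Lemma 5 applies to this doubled network. Use the variational inequality $D_{\rm KL}(P\|Q)\ge E_PF-\ln E_Qe^F$ with $F=(a/v)\sum_b\phi(B_b)$, and let $m\to\infty$. After enlarging the constant in $v$, we obtain for every $L$ and small $\alpha$

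$$\sqrt{\mathrm{MIR}_{ij}}\ge\frac{\|S\|-C_L\alpha^{3/2}}{\sqrt{2v(L+g)}}. \tag{8}$$

*Upper bound.* Let $Q$ be the stationary law under which $i$ and $j$ evolve independently, with inputs $\sum_l\bar h_{il}(X^i_t)$ and $\sum_l\bar h_{jl}(X^j_t)$. Cut time into blocks of length $L$ without gaps. In each block, record the two words and the final state $Z$.

Fix the state $x$ of the whole network at the start of a block. The density of a path of the pair is the product of its $2L$ transition densities, averaged over the other nodes as driven by that path. Relative to the uncoupled density, it equals

$$1+\sum_{t=1}^L\big(\ell^i_t\,\langle U^i_{t-1}\rangle+\ell^j_t\,\langle U^j_{t-1}\rangle\big)+O_L(\alpha^2),$$

where $\langle\cdot\rangle$ denotes that average. By Lemma 1, a third node $l$ contributes $\bar h_{il}(X^i_{t-1})+O(W_{il}(\theta^{t-1}+\alpha))$ to $\langle U^i_{t-1}\rangle$, and likewise for $j$. This relative density therefore differs from that of $Q$ by $\sum_t\sigma_t+O(\alpha)+O_L(\alpha^2)$.

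Conditioning on the recorded data, the likelihood ratio of the block against $Q$ is $1+\zeta$, with

$$\zeta=S^++O(\alpha)+O_L(\alpha^2),\qquad E_Q\zeta=0.$$

By Lemma 3(ii), the relative entropy of the block is at most $\frac12(\|S\|+C\alpha)^2+C_L\alpha^3$, uniformly in $x$.

The MI is at most the relative entropy with respect to any product law, and recording the states $Z$ can only increase the latter. Apply the chain rule over blocks, using convexity to average over the unrecorded part of $x$. The initial state contributes a bounded term, so

$$L\,\mathrm{MIR}_{ij}\le\tfrac12(\|S\|+C\alpha)^2+C_L\alpha^3 .$$

Together with (8) and Lemma 3(i), this proves (7) on taking $L$ large and then $\alpha$ small. ∎

In particular, when $w_{ij}$ is comparable to $\alpha$ and $r_{ij}$ to $w_{ij}^2$, the link rate equals the MIR inside the network to leading order.

## V. Results for Network Inference

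### A. The critical time-series length

**Theorem 2.** *Fix $\delta$, $\kappa\in(0,1]$ and $\varepsilon\in(0,1/2]$. There are positive constants $L,\alpha_0,c_0,M_0$, depending only on these, with the following property. Let $M\ge M_0$, let $k\in\{1,\dots,M\}$, let $0<R\le\alpha_0$, and put*

$$n_*=\big(\sqrt{\ln(kM)}+\sqrt{2\ln M}\big)^2/R .$$

*(a) Consider any network with at most $kM/2$ links such that*

$$\alpha\le\alpha_0,\qquad \alpha w_*\le\alpha_0\sqrt R,\qquad r_{ij}\ge\max(R,\kappa w_{ij}^2)\ \text{ on every link}. \tag{9}$$

*If $n\ge(1+\varepsilon)n_*$, then with probability at least $1-M^{-c_0}$ the links are exactly the pairs with*

$$\widehat{\mathrm{MIR}}_{ij}>2\ln M/n_* .$$

*If also $n\le n_*/\varepsilon$, the threshold $(2+\varepsilon/2)\ln M/n$ works as well. It involves neither $R$ nor $k$.*

*(b) Take any two-node system with centred couplings, link rate $R\ge\kappa w_{12}^2$, and $kw_{12}\le\alpha_0\sqrt\kappa$. There is a finite family of $M$-node networks, built from copies of these nodes and this link, with degrees at most $k$ and satisfying (9), on which the following holds. If $n\le(1-\varepsilon)n_*$, every inference method has average success probability at most $2/M$, even if it knows the two-node system.*

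For sparse networks, $k=M^{o(1)}$, the critical length is asymptotically $(3+2\sqrt2)\ln M/R$. For dense ones it is $8\ln M/R$.

The second condition in (9) prevents indirect paths from outweighing a weak direct link. The bound $r_{ij}\ge\kappa w_{ij}^2$ says that the link is visible through the partition. Centring in (b) amounts to shifting each node's map by its mean input. It costs nothing when the maps are not known to within $O(\alpha)$.

In the proofs we choose $\eta$ small in terms of $\delta,\kappa,\varepsilon$, then $L$ large, then $\alpha_0$ small, and then $M_0$ large. Constants in $O(\eta)$ may depend on $\delta$ and $\kappa$.

### B. Successful inference above the critical length

By (6), (7) and (9), the quantity $\|\Delta(P_{ij})\|_*/\sqrt{2L}$ is at most $\eta\sqrt R$ for a non-link and at least $(1-O(\eta))\sqrt R$ for a link.

Apply Lemma 6 with

$$s^2=\frac{4(1+3\eta)\ln M}{m}\ \text{ for non-links},\qquad s^2=\frac{2(1+3\eta)\ln(kM)}{m}\ \text{ for links}.$$

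Both values are $O(LR)$, so $s\le s_0$. A union bound gives a total failure probability of at most $2C'M^{-\eta}$. Since $mL\ge(1-\eta)n$, outside this event

$$\sqrt{\widehat{\mathrm{MIR}}_{ij}}\le(1+O(\eta))\sqrt{2\ln M/n}+O(\eta)\sqrt R\qquad\text{for all non-links},$$

$$\sqrt{\widehat{\mathrm{MIR}}_{ij}}\ge(1-O(\eta))\sqrt R-(1+O(\eta))\sqrt{\ln(kM)/n}\qquad\text{for all links}.$$

Now $\sqrt R=\sqrt{2\ln M/n_*}+\sqrt{\ln(kM)/n_*}$, and each summand exceeds $\sqrt R/3$. For $n\ge(1+\varepsilon)n_*$ and small $\eta$, the number $\sqrt{2\ln M/n_*}$ lies strictly between the two bounds.

If also $n\le n_*/\varepsilon$, divide both bounds by $\sqrt{2\ln M/n}$. The first becomes at most $1+O(\eta/\sqrt\varepsilon)$ and the second at least $\sqrt{1+\varepsilon}-O(\eta)$. The number $\sqrt{1+\varepsilon/4}$ lies between them. This proves (a). ∎

The interval between the two bounds is a band of successful thresholds, as observed in Ref. [1]. Any increasing normalization of the estimates preserves it.

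### C. Failure of all methods below the critical length

We show that, below $n_*$, some link is likely to leave too little evidence to be distinguished from the absent ones.

*Parameters.* Put

$$\vartheta=\frac{\ln(kM)}{\ln M}\in[1,2],\qquad c=(1-\varepsilon)(\sqrt\vartheta+\sqrt2)^2\in[2\vartheta,8],$$

$$d=\varepsilon/100,\qquad s=\sqrt{\vartheta/c}-2d,\qquad a_\pm=c(1-2s\pm2d).$$

We have $0\le\sqrt c-\sqrt\vartheta\le\sqrt2-\varepsilon$, so

$$c\big(1-2\sqrt{\vartheta/c}\big)=(\sqrt c-\sqrt\vartheta)^2-\vartheta\le2-\vartheta-\varepsilon.$$

It follows that $0<s-d<s+d<1$ and

$$a_+\le2-\vartheta-\varepsilon/2,\qquad cs^2+2csd\le c(s+d)^2\le\vartheta-d. \tag{10}$$

*The networks.* Let $M_1=\lfloor M^{1-d/2}\rfloor$. Form at least $M^{d/2}/3$ disjoint groups, each with $M_1$ copies of either node, and leave the remaining nodes isolated. Put $k'=\min(k,\lfloor M_1/4\rfloor)$ and $J=\lfloor k'M_1/2\rfloor$. Then

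$$M^{\vartheta-d}/C\le J\le M^{\vartheta-d/2}.$$

Let $\mathcal G_J$ be the set of bipartite graphs on a group with $J$ links and degrees at most $k'$. Choose the graph of each group independently and uniformly from $\mathcal G_J$. Write $w=w_{12}$. Both the row and the column sums of $W$ are at most $\alpha=kw$, and (9) holds.

In a graph of $\mathcal G_{J-1}$, at least half the nodes on each side have degree below $k'$. A link can therefore be added in at least $M_1^2/4-J\ge M_1^2/8$ ways. Double counting gives

$$|\mathcal G_{J-1}|/|\mathcal G_J|\le8J/M_1^2 . \tag{11}$$

*Extra information.* Suppose first that the initial state is fixed and known. Reveal all hidden states at times $L,2L,\dots$, and lengthen the record to $m$ blocks of length $L$, with $mLR=(c+O(\eta))\ln M$. This can only help the observer.

Consider one group, with graph $G$. For $e\in G$, let $\Lambda_e$ be the likelihood ratio of these data under $G$ against $G-e$. Then $\Lambda_e^{-1}$ is a product of block ratios $1+\zeta_e$, and $E_G[\zeta_e\mid x]=0$ given the initial state $x$ of the block.

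*Moments of the likelihood ratios.* Remove all links touching a given set of at most four nodes. This changes the inputs by a total of $O(\alpha)$ per step, so it changes the density of a block path by a factor $e^{O_L(\alpha)}$. Afterwards those nodes are uncoupled and independent of the rest.

The ratio $1+\zeta_e$ is the conditional mean, given the block data, of the path ratio $1-\sum_t\sigma_t+O_L(\alpha w)$. Removing the links at the endpoints of $e$, and then at those of $e$ and $e'$, gives

$$\zeta_e=-S_e^++O_L(\alpha w),\qquad E_G[\zeta_e\zeta_{e'}\mid x]=E^0[S^+_eS^+_{e'}\mid x]+O_L(\alpha w^2).$$

By Lemma 3, the last expectation is $E^0[S_eS_{e'}]+O(w^2\sqrt L)$. For $e\ne e'$ we have $E^0[S_eS_{e'}]=0$, by averaging over a node of $e$ that is not in $e'$. For $e=e'$ we use (7) and $R\ge\kappa w^2$. Thus, uniformly in $x$,

$$E_G[\zeta_e\zeta_{e'}\mid x]=2LR\,\big(1_{\{e=e'\}}+O(\eta)\big).$$

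Expand $(1+\zeta_e)^u(1+\zeta_{e'})^{u'}$ to second order, with remainder $O_L(w^3)$, and multiply over the blocks. For $u,u'\in[0,1]$ and $e\ne e'$, with $\psi(u)=cu(u-1)$,

$$E_G\Lambda_e^{-u}=M^{\psi(u)+O(\eta)},\qquad E_G\big[\Lambda_e^{-u}\Lambda_{e'}^{-u'}\big]=M^{\psi(u)+\psi(u')+O(\eta)}. \tag{12}$$

*A link with little evidence.* Define

$$\Omega=\sum_{e\in G}\Lambda_e^{-s}\,1\{M^{a_-}\le\Lambda_e\le M^{a_+}\}.$$

The two excluded parts of $E_G\Lambda_e^{-s}$ are bounded by $M^{-da_+}E_G\Lambda_e^{-(s-d)}$ and $M^{da_-}E_G\Lambda_e^{-(s+d)}$. By (12), both are $M^{\psi(s)-cd^2+O(\eta)}$, which is negligible. Hence

$$E_G\Omega\ge JM^{\psi(s)-O(\eta)},\qquad E_G\Omega^2\le JM^{\psi(s)-sa_-+O(\eta)}+J^2M^{2\psi(s)+O(\eta)}.$$

By (10), $-sa_--\psi(s)=cs^2+2csd\le\vartheta-d$. Since $J\ge M^{\vartheta-d}/C$, the Cauchy–Schwarz inequality gives

$$P_G\big(\Lambda_e\le M^{a_+}\text{ for some }e\in G\big)\ge\frac{(E_G\Omega)^2}{E_G\Omega^2}\ge M^{-O(\eta)}. \tag{13}$$

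*Such a link causes an error.* Let $\hat G$ be any estimate. The average probability that $\hat G=G$ and the event in (13) occurs is at most

$$\frac{M^{a_+}}{|\mathcal G_J|}\sum_{G\in\mathcal G_J}\sum_{e\in G}P_{G-e}(\hat G=G)\le M^{a_+}\frac{|\mathcal G_{J-1}|}{|\mathcal G_J|}\le CM^{-d}.$$

The first inequality holds because, for fixed $G-e$, the events $\{\hat G=G\}$ are disjoint. The second follows from (10) and (11).

Every method therefore errs on a group with probability at least $M^{-O(\eta)}-CM^{-d}\ge M^{-d/4}$. The groups are independent, so the optimal probability of recovering all of them is the product of the optimal probabilities for each. It is at most $\exp(-M^{d/4}/3)\le1/M$.

For a stationary record, start instead from a fixed state $T=C\ln M$ steps earlier. By Lemma 2, this changes the law of the record by at most $1/M$. The extra steps are absorbed in $m$, because $TR\le\eta\ln M$. This proves (b). ∎

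### D. Logistic and circle maps

We now verify visibility for model (2). Put $a_{ij}=\alpha A_{ij}/k_i$, so that $h^\circ_{ij}=a_{ij}\big(f_j-\int f_j\,d\pi_j\big)$.

**Proposition 3.** *Fix the noise strengths, and take the maps from a finite list, none almost everywhere constant. For each large enough $N$ there is $\kappa>0$ such that $r_{ij}\ge\kappa(a_{ij}+a_{ji})^2$ for small weights. For $f(x)=4x(1-x)$ without measurement error, this already holds for $N=2$, except possibly at isolated values of $\gamma$.*

*Proof.* Take $L=2$. The signature $S$ is linear in $(a_{ij},a_{ji})$. By (8), it suffices to show that $S\ne0$ whenever these weights are not both zero.

Let $\Xi$ be the conditional mean of $V(Z_0)+\sigma_1+\sigma_2$ given the exact positions at times 1 and 2. With $\rho$ the wrapped Gaussian density of the dynamical noise,

$$E^0[\Xi\sigma_2]=E^0\sigma_2^2=\Big(\int\rho'^2/\rho\Big)\big(a_{ij}^2\operatorname{Var}f_j+a_{ji}^2\operatorname{Var}f_i\big)>0 .$$

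So $\Xi\ne0$. Convolution with a wrapped Gaussian is injective, so the conditional mean of $\Xi$ given the noisy positions is also nonzero. As $N\to\infty$, $S$ converges to it in $L^2$, uniformly over weights of unit norm. This proves the first claim.

For the second, let $\chi=\pm1$ label the two halves of the interval. For one uncoupled node put

$$b_l=E^0[\ell_1\chi(X_l)],\qquad c_l=\mathrm{Cov}^0\big(f(X_0),\chi(X_l)\big).$$

Then

$$E^0[S\,\chi(X^i_2)\chi(X^j_1)]=Ka_{ij}+K'a_{ji},\qquad K=\sum_{l\ge0}b_{l+1}c_l,\quad K'=\sum_{l\ge1}b_lc_{l+1}.$$

The same holds with $i$ and $j$ exchanged, so it suffices that $K^2\ne K'^2$.

For small $z=e^{-2\pi^2\gamma^2}$ we have $\rho(x)=1+2z\cos2\pi x+O(z^4)$. Hence $b_l$ and $c_l$ are $O((Cz)^l)$, which gives $K'=O(z^3)$ and $K=b_1c_0+O(z^3)$. Direct integration gives

$$b_1=8z\int_0^1\cos2\pi f+O(z^2),\qquad c_0=2z\,\frac{12-\pi^2}{3\pi^3}\int_0^1\sin2\pi f+O(z^2).$$

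The two integrals are the nonzero Fresnel integrals $\int_0^1\cos(2\pi u^2)\,du$ and $-\int_0^1\sin(2\pi u^2)\,du$. Thus $K^2\ne K'^2$ for large $\gamma$.

The transition operator is analytic in $\gamma>0$ and has a spectral gap, so $K^2-K'^2$ is analytic. Its zeros are therefore isolated. ∎

Theorem 2(a) now applies to (2) with $R=\kappa\alpha^2/k_{\max}^2$, whenever $\alpha k_{\max}/k_{\min}$ is below a constant independent of $M$. A record whose length is of order $k_{\max}^2\alpha^{-2}\ln M$ recovers the whole network. The list of maps may contain logistic maps, circle maps and their iterates, as in the example of Ref. [1] with two time-scales.

Centring does not change $S$. The proposition therefore also supplies links to which Theorem 2(b) applies.

### E. Comparison between MI and MIR

The equal-time MI can fail completely where the MIR is optimal. Let a noisy node $j$ drive a doubling map in one direction:

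$$X^i_{t+1}=2X^i_t+af_j(X^j_t)+\gamma\xi^i_t\pmod 1.$$

Given the driver and the noise, each step preserves Lebesgue measure. In the stationary state, $X^i_t$ is therefore uniform and independent of the driver. The equal-time MI is zero at every resolution. Yet the proof of Proposition 3 shows that the link rate is of order $a^2$ for large $N$.

The example also shows why visibility must be assumed. With the Markov partition into two halves and no measurement error, $Y^i_t$ is independent of $2X^i_t \bmod 1$, and hence of all later symbols. The sequence $Y^i$ then consists of fair independent bits, independent of the driver, and no method can detect the link.

## VI. Conclusions

For weakly coupled noisy maps, the MIR of the weakest link fixes the length of data needed for exact inference, including the leading constant. Thresholding the pairwise estimate (1) attains this length at every density. This extends the numerical findings of Ref. [1] to a guarantee for arbitrarily large networks, and shows that conditioning on other nodes or fitting the true model cannot improve the worst case in this regime.

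The proofs require dynamical noise and weak coupling, and the admissible coupling decreases with the noise strength. We have not evaluated $\alpha_0$, $L$ or $M_0$, and do not claim that the parameters simulated in Ref. [1] lie in the proved range. Noise-free maps, continuous-time neurons and strong coupling are not covered.
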